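\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}

\title{Optimal quantum search with interacting Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Bose-Einstein condensate hopping on the complete graph can locate a marked
site, and its interactions make the equation of motion nonlinear. We determine
the shortest search time up to absolute constants, for every number of sites
$N$ and every interaction strength $g$ of either sign. If the hopping is
modulated in time, the whole condensate can be collected on the marked site in
a time of order $|g|^{-1}\ln(1+|g|\sqrt N)$, without extra sites or
intermediate measurements. No faster scaling is possible. For fixed $g\ne0$
the search time is therefore $\Theta(\log N)$, where the previous bounds were
$\Omega(1)$ and $O(\log^2N)$. The lower bound rests on a proof that the
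nonlinearity separates two states no faster in high dimension than in a qubit,
which answers a question of Childs and Young. For constant uniform hopping we
obtain the exact range of $g$ that permits a complete search, and the exact
search time.
\end{abstract}

\maketitle

\section{Introduction}

Locating one marked item among $N$ takes a time of order $\sqrt N$ on a
quantum computer~\cite{Grover,BBBV}. In continuous time this is achieved by a
particle hopping on the complete graph, with the marked site lowered in
energy~\cite{FG,CG}. When the particle is replaced by a Bose-Einstein
condensate (BEC), the mean-field dynamics follow the discrete Gross-Pitaevskii
(GP) equation, whose cubic term has a strength $g$. Abrams and Lloyd showed
that nonlinear evolution can pull nearby states apart exponentially
quickly~\cite{AL}. It is therefore natural to ask how the optimal search time
depends on $g$.

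Ebrahimi Kahou and Feder~\cite{KF} studied constant, uniform hopping. They
found a complete search, one that reaches the marked site with unit
probability, for $0\le g\le4/(2+\sqrt N)$. At the upper end of this range they
estimated the search time as $\pi\sqrt{N/3}$. The tight upper limit on $g$ was
later posed as an open question~\cite{MW25}. Meyer and Wong~\cite{MW13} let
the uniform hopping rate vary in time and obtained
$(\pi/2)\sqrt{N/(1+|g|)}$ for attractive interactions; their schedule stalls
for repulsion $g>1$. This approach has been extended to other
nonlinearities~\cite{MW14,DalFavero} and other graphs~\cite{MW26}, and tunable
site-dependent nonlinearities have also been considered~\cite{deLacy}.

The strongest bounds known to us are those of Childs and Young~\cite{CY}, who
allowed an arbitrary driving Hamiltonian. For $g>0$ they decide whether a
marked item exists in time $O(\min\{g^{-1}\log(gN),\sqrt N\})$, using an
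ancilla qubit and postselection. Locating the item costs a further logarithmic
factor. Their lower bound is $\Omega(\min\{g^{-1},\sqrt N\})$. For fixed $g$
the time to find the marked site was thus known only to lie between a constant
and $\log^2N$. They also derived the fastest way to separate two states of a
qubit, and left open whether more dimensions could do better.

In this work we improve both bounds until they agree up to a constant factor.
The optimal time is of order $|g|^{-1}\ln(1+|g|\sqrt N)$ for all $N$ and $g$.
Interactions of either sign therefore give an unbounded speed-up as soon as
$|g|\sqrt N\to\infty$. The algorithm stores the position of the marked site in
the phases of the momentum modes, and uses four-wave mixing to double the
number of occupied modes at constant cost. All the bits of the position are
obtained in a single run.

Several ingredients have precedents. Amplifying a weak oracle signal by a
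nonlinear instability is the idea of Refs.~\cite{AL,CY}. Averaging over fast
pulses is standard~\cite{HW}, and has been used to induce four-wave mixing in
two-mode systems~\cite{Goldman}. Chains of resonant interactions were used in
Ref.~\cite{CKSTT} to move a nonlinear wave to high frequencies. The lower bound
compares marked and unmarked evolutions, as in Refs.~\cite{FG,CY}.

Section~\ref{background} defines the model and states the main result.
Section~\ref{search} constructs the algorithm, proves that it is optimal, and
then returns to uniform hopping. Section~\ref{concl} discusses the scope of the
results.

\section{Background}
\label{background}

\subsection{Search with the discrete GP equation}

Label the $N\ge2$ sites by $j\in\mathbb Z_N$ and let $w$ be the marked one.
The normalized BEC wavefunction obeys
\begin{equation}
i\dot\psi_j=\sum_kH_{jk}(t)\psi_k-\delta_{jw}\psi_w+g|\psi_j|^2\psi_j,
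\label{gp}
\end{equation}
and starts in $|S\rangle=N^{-1/2}\sum_j|j\rangle$. The Hermitian driver $H(t)$
contains the hopping amplitudes and site energies. It is piecewise continuous,
and may depend on $N$ and $g$ but not on $w$. As in Refs.~\cite{FG,CY}, its
norm is not restricted. The oracle term and the interaction act at all times.
Uniform hopping is the special case $H=-\gamma N|S\rangle\langle S|$.

Let $T_*$ be the infimum of the times $T$ with the following property: for
every $\epsilon>0$, some driver gives $|\psi_w(T)|^2\ge1-\epsilon$ for every
$w$. Write $G=|g|$ and
\begin{equation}
\tau=\frac{\ln(1+G\sqrt N)}{G},
\end{equation}
with $\tau=\sqrt N$ at $G=0$. The main result is that
\begin{equation}
\tfrac25\,\tau\le T_*\le2600\,\tau
\label{main}
\end{equation}
for every $N\ge2$ and every real $g$. The constants have not been optimized.

\subsection{Pulsed hopping}

With the driver off, Eq.~(\ref{gp}) reads $\dot\psi=X_w(\psi)$, where
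\begin{equation}
X_w(\psi)=i|w\rangle\langle w|\psi\rangle-ig|\psi|^2\psi
\end{equation}
and the cubic term is taken site by site. A short strong pulse of the driver
applies any unitary $V$. Applying $V$, waiting, and applying $V^\dagger$
evolves the state under the field $V^\dagger X_w(V\psi)$. Rapid alternation of
such sequences produces an average of these fields. The precise statement,
proved in the Appendix, is the following.

\emph{Averaging principle.} Let $\Psi_w(t)$, $w\in\mathbb Z_N$, be piecewise
$C^1$ curves of unit vectors on $[0,T]$. Suppose that
\begin{equation}
\dot\Psi_w=-ih(t)\Psi_w+\int V^\dagger X_w(V\Psi_w)\,d\mu_t(V),
\label{avg}
\end{equation}
where the Hermitian matrices $h(t)$ are uniformly bounded, each $\mu_t$ is a
probability distribution on unitaries, and neither depends on $w$. Then for
every $\epsilon>0$ there is a single driver under which Eq.~(\ref{gp}) carries
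$\Psi_w(0)$ to within $\epsilon$ of $\Psi_w(T)$ in time $T$, for all $w$.

The distributions $\mu_t$ only describe fractions of time. The resulting driver
is deterministic.

\section{Nonlinear search on the complete graph}
\label{search}

\subsection{Reduction to mode populations}

Describe states by their momentum amplitudes
$a_m=N^{-1/2}\sum_je^{-2\pi imj/N}\psi_j$, with $m\in\mathbb Z_N$. Translation
by $w$ sites is then the diagonal matrix
$D_w={\rm diag}(e^{-2\pi imw/N})$. For a probability vector $p$, put
$r_m=\sqrt{p_m}$ and
\begin{equation}
\Psi_w[p]=D_wr.
\end{equation}
This state is $|S\rangle$ if all the population is in mode $0$, and it is
$|w\rangle$ if $p$ is uniform. The search is therefore accomplished by
flattening $p$ while the state stays of this form.

Call a distribution of pulses \emph{covariant} if its averaged field $Y_w$ in
Eq.~(\ref{avg}) satisfies $Y_w(D_wa)=D_wY(a)$, where $Y=Y_0$. Mixtures of
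covariant distributions are covariant. Covariance also survives the replacement
$V\to VZ$, where $Z$ is any unitary diagonal in the modes.

Suppose that all $p_m>0$, and choose $h$ diagonal in the modes with entries
${\rm Im}\,Y_m(r)/r_m$. This cancels the motion of the phases. For every $w$,
Eq.~(\ref{avg}) then reduces to $\dot p=J^Y(r)$, where the \emph{current} of a
field is defined by
\begin{equation}
J^Y_m(b)=2\,{\rm Re}\,[\,\bar b_mY_m(b)\,].
\end{equation}
Inserting $Z$ changes the current to $J^Y(Zr)$. We call a vector
\emph{attainable} at $p$ if it is the current at $r$ of some covariant
distribution. Averages of attainable currents are attainable.

By the averaging principle, the BEC can be made to follow $\Psi_w[p(t)]$ along
any piecewise $C^1$ path with positive entries and attainable velocity. Here
$h$ is bounded because the $r_m$ are bounded away from zero on such a path.

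Three covariant distributions will be used.

(i) \emph{No pulse.} The field is $O+Q$, with
\begin{align}
O_m(a)&=\frac iN\sum_{m_1}a_{m_1},\\
Q_m(a)&=-\frac{ig}{N}\sum_{m_1+m_2\equiv m_3+m}a_{m_1}a_{m_2}\bar a_{m_3},
\label{Q}
\end{align}
where the congruence is modulo $N$.

(ii) \emph{A uniformly distributed translation.} This leaves the interaction
unchanged and replaces $|w\rangle\langle w|$ by $I/N$. The field is $Q+ia/N$,
and the last term carries no current.

(iii) \emph{Compression of a band.} Let $A=\{m_0+m'j:0\le j<L\}$ be an
arithmetic progression of integers that are distinct modulo $N$. First multiply
the mode $m_0+m'j$ by $e^{ij\chi}$, with $\chi$ uniform on the circle. Next map
this mode to the plane wave $L^{-1/2}\sum_{l=0}^{L-1}e^{2\pi ijl/L}|l\rangle$,
and map the other modes to the other $N-L$ sites, one to each. Finally
translate as in (ii).

On the $L$ sites the interaction has the form (\ref{Q}) with $N$ replaced by
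$L$. The average over $\chi$ removes the terms in which the sums of the labels
$j$ agree only modulo $L$. Apart from $ia/N$, the field is
\begin{equation}
Q^A_m(a)=-\frac{ig}{L}\sum_{m_1+m_2=m_3+m}a_{m_1}a_{m_2}\bar a_{m_3}
\label{QA}
\end{equation}
for $m\in A$, with all indices in $A$. For $m\notin A$ it is
$-ig|a_m|^2a_m$, which carries no current. This field commutes with every
$D_w$, so it is covariant. Compression raises the coupling from $g/N$ to $g/L$.

The corresponding currents are
\begin{align}
J^O_m(b)&=-\frac2N\,{\rm Im}\sum_{m_1}b_{m_1}\bar b_m,\label{JO}\\
J^A_m(b)&=\frac{2g}{L}\,{\rm Im}\!\!\sum_{m_1+m_2=m_3+m}\!\!
b_{m_1}b_{m_2}\bar b_{m_3}\bar b_m .\label{JA}
\end{align}
We include $J^Q$ in Eq.~(\ref{JA}) as the case $A=\mathbb Z_N$, $L=N$, with
sums taken modulo $N$.

So far the currents can be evaluated at $b=Zr$, where $|b_m|=r_m$. In fact
\emph{the currents $J^A(b)$ and $\frac12J^O(b)$ are attainable whenever
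$|b_m|\le r_m$ for all $m$.}

To prove this, let $\zeta_m=b_m/r_m$. Choose the diagonal entries of $Z$
independently as
\begin{equation}
z_m=\frac{\zeta_m+\xi_m}{1+\bar\zeta_m\xi_m},
\end{equation}
with $\xi_m$ uniform on the unit circle, or as $z_m=\zeta_m$ if $|\zeta_m|=1$.
Then $|z_m|=1$. By the mean value property of analytic functions, $z_m$ and
$z_m^2$ have averages $\zeta_m$ and $\zeta_m^2$.

A term of Eq.~(\ref{JO}) or (\ref{JA}) in which some index occurs both barred
and unbarred is real, because the constraint pairs up any remaining indices.
Such a term does not contribute. In every other term each index occurs only
barred or only unbarred, and at most twice. The average of $J(Zr)$ is therefore
$J(b)$. This shows that $J^A(b)$ and $J^O(b)+J^Q(b)$ are attainable. Since
$J^Q(\bar b)=-J^Q(b)$, an equal mixture of (i) at $b$ with (ii) at $\bar b$
gives $\frac12J^O(b)$.

\subsection{Complete search}

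\subsubsection{Transfer processes}

The algorithm is built from two processes. It is convenient to write the
populations as a \emph{background} $\beta>0$ common to all modes, plus a
nonnegative \emph{excess} on some of them.

\emph{Oracle transfer.} Let $B$ be a set of $k$ modes, each with excess $x$,
and let $1_B$ be its indicator. The vector $b=\pm\sqrt x\,1_B+i\sqrt\beta$
satisfies $|b_m|\le r_m$ and gives
\begin{equation}
\tfrac12J^O_m(b)=\pm\sqrt{x\beta}\,\left[\frac kN-1_B(m)\right].
\end{equation}
Thus $\dot\beta=\pm(k/N)\sqrt{x\beta}$ and $\dot x=\mp\sqrt{x\beta}$, while
any excess outside $B$ is unchanged. The sum $\sigma=N\beta+kx$ is conserved.
With $N\beta=\sigma\sin^2\vartheta$ and $kx=\sigma\cos^2\vartheta$, these
equations are solved by
\begin{equation}
\dot\vartheta=\pm\tfrac12\sqrt{k/N}.
\label{oracle}
\end{equation}
In particular, the excess on $B$ can be emptied into the background in a time
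at most $\pi\sqrt{N/k}$.

\emph{Four-wave transfer.} Let $u_1,\dots,u_4$ be real vectors on $A$ with
$\sum_{s}|u_s(m)|\le r_m$. Then the following current is attainable:
\begin{align}
\dot p_m=\frac{4G}{L}&\sum_{m_1+m_2=m_3+m_4}\ \prod_{s=1}^4u_s(m_s)\nonumber\\
&\times(\delta_{mm_3}+\delta_{mm_4}-\delta_{mm_1}-\delta_{mm_2}).
\label{fwm}
\end{align}
To see this, insert $b=\sum_se^{i\chi_s}u_s$ in Eq.~(\ref{JA}). Average over
independent uniform $\chi_1,\chi_2,\chi_3$, with $\chi_4$ fixed by
$\chi_1+\chi_2-\chi_3-\chi_4=(\pi/2)\,{\rm sgn}\,g$. Terms whose phases cancel
identically are real and drop out. The only other survivors have $u_1,u_2$
unbarred and $u_3,u_4$ barred, or the reverse. They carry the factors
$\pm i\,{\rm sgn}\,g$, and the unbarred pair can be ordered in two ways. This
gives Eq.~(\ref{fwm}). The sign of $g$ plays no further role.

\subsubsection{Search time}

Put $\Lambda=G\sqrt N$. The search proceeds in five steps.

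\emph{Step 1: marking.} Leave the driver off for a time
$t_0=\min\{1,1/G\}$. All sites keep the density $1/N$, so up to a global phase
the state becomes $|S\rangle+(e^{it_0}-1)N^{-1/2}|w\rangle$. One pulse,
diagonal in the modes and independent of $w$, brings it to the form
$\Psi_w[p]$. The excess is all in mode $0$, and the background is
\begin{equation}
\beta_0=\frac{4\sin^2(t_0/2)}{N^2},\qquad
\frac{t_0^2}{2N^2}\le\beta_0\le\frac{t_0^2}{N^2}.
\end{equation}
All populations stay positive from now on.

If $\Lambda\le4$, an oracle transfer with $B=\{0\}$ completes the search. The
total time is at most $1+\pi\sqrt N\le10\,\tau$, because
$\tau\ge\frac14\sqrt N\ln5$ in this range.

Assume henceforth that $\Lambda>4$. If $N<4$, then $G>1$ and we go directly to
Step 5 with $B=\{0\}$. Otherwise let $K$ be the largest power of two such that
\begin{equation}
K\le\tfrac12N\min\{1,G^2\}.
\end{equation}
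Then $2\le K\le\Lambda^2/2$. For $G\ge1$ one has $K>N/4$. For $G<1$ one has
$K\ge8$ and $\sqrt{N/K}<2/G$.

\emph{Step 2: seeding.} This step is needed only if $G<1$. Run the oracle
transfer with $B=\{0\}$ until $N\beta=1/K$. Then run it in the opposite
direction with $B=\{1,-1\}$, for which $\sigma=1/K$. Start from
$\vartheta=\pi/2$ and stop at $\cos^2\vartheta=1/K$, when the modes $\pm1$ each
have excess $1/(2K^2)$. In both parts $\vartheta$ changes by at most
$\arcsin K^{-1/2}\le(\pi/2)K^{-1/2}$. By Eq.~(\ref{oracle}), the step lasts at
most $2\pi\sqrt{N/K}\le4\pi/G$.

For $G\ge1$ one already has $\beta_0\ge1/(2G^2N^2)$ and
$N\beta_0\le1/\Lambda^2$. In both cases, therefore,
\begin{equation}
p_1=p_{-1}\ge\frac1{2\Lambda^4},\qquad E\equiv1-N\beta\ge\frac78,
\end{equation}
where $E$ is the total excess. Mode $0$ alone has excess at least $7/8$. The
background stays fixed during the next two steps.

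\emph{Step 3: amplification.} Use Eq.~(\ref{fwm}) with $A=\{-1,0,1\}$,
$u_1=u_2=\frac12r_01_{\{0\}}$, $u_3=r_11_{\{1\}}$ and $u_4=r_11_{\{-1\}}$.
This gives the modulational instability
\begin{equation}
\dot p_{\pm1}=\tfrac13Gp_0p_1,\qquad\dot p_0=-\tfrac23Gp_0p_1,
\end{equation}
so that
\begin{equation}
\frac{d}{dt}\ln\frac{p_1}{p_0}=\frac G3(p_0+2p_1)\ge\frac G4 .
\end{equation}
Stop when the excess in mode $0$ has fallen to $x_*=E/(K+1)$. The modes $\pm1$
then share the excess $Kx_*$, and $p_1/p_0\le K/2$. The time taken is at most
$(4/G)\ln(K\Lambda^4)\le(24/G)\ln\Lambda$.

\emph{Step 4: doubling.} For $n=1,2,4,\dots,K/4$, define four blocks of odd
modes,
\begin{equation}
I_s=\{2(sn+j)+1:0\le j<n\},\quad s=-2,\dots,1 .
\end{equation}
Their union $A$ is a progression of length $L=4n$. Its members and $0$ are
distinct modulo $N$, since $2K\le N$. Suppose that the excess $Kx_*$ is spread
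evenly over the inner blocks $I_{-1}$ and $I_0$, as it is for $n=1$. We will
spread it evenly over all four blocks, which form the two inner blocks of the
next round. (For $K=2$ there are no rounds.)

Let $P$ be the population of each inner mode and $R$ that of each outer mode.
Take
\begin{align}
u_1=u_2&=\tfrac12\sqrt P\,1_{I_0},\nonumber\\
u_3=\sqrt P\,1_{I_{-1}},&\qquad u_4=\sqrt R\,1_{I_1}.
\end{align}
In terms of the offsets $j_s\in\{0,\dots,n-1\}$ within the blocks, the
constraint in Eq.~(\ref{fwm}) is $j_1+j_2=j_3+j_4$. Modes near the edge of a
block belong to fewer such quadruples than modes near its center, so this
current would not keep the blocks flat. For $n\ge2$ we correct this by giving
each quadruple the weight $|d|/n$, where
\begin{equation}
d=j_1+j_2-(n-1)=j_3+j_4-(n-1).
\end{equation}

This weighting is attainable. For $c$ uniform in $\{1,\dots,n\}$, let
$f_c(j)=1$ if $j<c$ and $f_c(j)=-1$ otherwise. The product
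$f_c(j_1)f_c(n-1-j_2)$ has average $1-2|d|/n$. With probability $1/2$ leave the
vectors as they are. With probability $1/2$ multiply $u_1$ by $f_c(j_1)$ and
$u_2$ by $-f_c(n-1-j_2)$. The averaged weight is then $|d|/n$.

Now fix any one of the four offsets. As its partner on the same side of the
constraint varies, $d$ runs over $n$ consecutive integers in $(-n,n)$. For each
$d$ the opposite pair can be chosen in $n-|d|$ ways. If $e\in\{0,\dots,n-1\}$
is the residue of $d$ modulo $n$, then $|d|(n-|d|)=e(n-e)$. The weighted number
of quadruples is therefore
\begin{equation}
C_n=\frac1n\sum_{e=0}^{n-1}e(n-e)=\frac{n^2-1}{6},
\end{equation}
whichever offset was fixed and whatever its value. For $n=1$ use no weight, so
that $C_1=1$. In all cases $C_n\ge n^2/8$.

By Eq.~(\ref{fwm}), every mode of $I_{-1}$ and $I_1$ gains population at the
rate $\nu=GC_nP^{3/2}R^{1/2}/(4n)$, and every mode of $I_0$ loses it at the
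rate $2\nu$. Mix this current equally with its mirror image under $m\to-m$.
The inner and outer blocks remain exactly flat, and
\begin{equation}
\dot R=-\dot P=\frac\nu2\ge\frac{Gn}{64}P^{3/2}R^{1/2}.
\end{equation}
Because $2n(P+R)\ge Kx_*>1/2$, it follows that
\begin{equation}
\frac{d}{dt}\sqrt{\frac RP}=\frac{(P+R)\dot R}{2P^{3/2}R^{1/2}}
\ge\frac{G}{512}.
\end{equation}
Hence $R=P$ after a time at most $512/G$, however small $R$ was initially.
There are $\log_2K-1\le2\log_2\Lambda-2$ rounds.

\emph{Step 5: flattening.} All the excess now lies evenly on a set $B$ of $k$
modes. Except in the case $N<4$, this set consists of mode $0$ and the odd
modes with $|m|<K$, so that $k=K+1$. If $G<1$, an oracle transfer completes the
search in a time at most $\pi\sqrt{N/k}\le2\pi/G$.

If $G\ge1$, then $k\ge N/4$. Let $P\ge1/N$ be the population of each mode of
$B$. Use Eq.~(\ref{fwm}) on $A=\mathbb Z_N$, with
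$u_1=u_2=\frac14\sqrt P\,1_B$ and the constant vectors
$u_3=u_4=\frac14\sqrt\beta$. A given $m_3$ or $m_4$ occurs in $k^2$
contributing quadruples, and a given $m_1$ or $m_2$ in $B$ occurs in $kN$.
Therefore
\begin{equation}
\dot p_m=\frac{GkP\beta}{32N}\,[k-N1_B(m)].
\end{equation}
The excess stays even on $B$, and $\dot\beta\ge G\beta/512$. The background
reaches $1/N$, so that $p$ is uniform, in a time at most
\begin{equation}
\frac{512}{G}\ln\frac1{N\beta_0}\le\frac{512}{G}\ln(2\Lambda^2).
\end{equation}

Adding the five steps gives a total time $T$ with
\begin{align}
GT&\le1+4\pi+24\ln\Lambda+1024(\log_2\Lambda-1)\nonumber\\
&\quad+512\ln(2\Lambda^2)\ \le\ 2600\ln\Lambda .
\end{align}
The final state is $|w\rangle$ for every $w$. This proves the upper bound in
Eq.~(\ref{main}).

\subsection{Lower bound}

The lower bound holds in a larger model. There may be any finite number of
sites, all with the nonlinearity of Eq.~(\ref{gp}), and any initial state
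independent of $w$. The oracle term is $-\Pi_w$, where the $N$ projectors
$\Pi_w$ are mutually orthogonal. Any measurement is allowed at the end.

\subsubsection{Rate of separation}

Let $\psi$ and $\varphi$ evolve with the same driver and the same $g$, but with
an oracle term $-\Pi$ acting on $\psi$ only. We claim that the angle
$\theta=\arccos|\langle\varphi|\psi\rangle|$ obeys
\begin{equation}
|\dot\theta|\le\frac G2\sin\theta+\|\Pi\varphi\|
\label{speed}
\end{equation}
at almost every time, in any dimension.

The angle is a Lipschitz function of time. Its derivative vanishes wherever it
exists and $\theta\in\{0,\pi/2\}$, so consider a time at which
$0<\theta<\pi/2$. Multiply $\psi$ by a constant phase so that
$\langle\varphi|\psi\rangle=\cos\theta$. The driver cancels from the derivative
of the overlap, which leaves
\begin{align}
-\dot\theta\sin\theta={}&g\sum_j(|\psi_j|^2-|\varphi_j|^2)\,
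{\rm Im}(\bar\varphi_j\psi_j)\nonumber\\
&-{\rm Im}\langle\varphi|\Pi|\psi\rangle .
\label{overlap}
\end{align}
The component of $\psi$ along $\varphi$ contributes a real number to
$\langle\varphi|\Pi|\psi\rangle$. The last term therefore has magnitude at most
$\|\Pi\varphi\|\sin\theta$.

For the first term, write
\begin{equation}
\psi=u\cos\tfrac\theta2+v\sin\tfrac\theta2,\qquad
\varphi=u\cos\tfrac\theta2-v\sin\tfrac\theta2,
\end{equation}
with $u$ and $v$ orthonormal, and put $\omega_j=\bar u_jv_j$. Then
$|\psi_j|^2-|\varphi_j|^2=2\sin\theta\,{\rm Re}\,\omega_j$ and
${\rm Im}(\bar\varphi_j\psi_j)=\sin\theta\,{\rm Im}\,\omega_j$. The first term
of Eq.~(\ref{overlap}) equals $g\sin^2\theta\,{\rm Im}\sum_j\omega_j^2$.

Orthonormality gives $\sum_j\omega_j=0$ and $\sum_j|\omega_j|\le1$. Each
$|\omega_j|$ is thus at most the sum of the others, and so at most $1/2$. Hence
$\sum_j|\omega_j|^2\le1/2$, which proves Eq.~(\ref{speed}).

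For $\Pi=0$, Eq.~(\ref{speed}) shows that two states at an angle $\theta_0$
need a time at least $(2/G)\ln\cot(\theta_0/2)$ to become orthogonal. This is
exactly the time taken by the qubit protocol of Childs and Young~\cite{CY}.
Their protocol is therefore optimal in every dimension, as their numerical
evidence had suggested.

\subsubsection{Minimum search time}

Let $\varphi$ be the evolution without an oracle. Let $\theta_w$ be its angle
from the evolution with $w$ marked, and let $\Theta=N^{-1}\sum_w\theta_w$.
Since $\sum_w\|\Pi_w\varphi\|\le\sqrt N$, Eq.~(\ref{speed}) gives
$\dot\Theta\le G\Theta/2+N^{-1/2}$. With $\Theta(0)=0$, this integrates to
\begin{equation}
\Theta(T)\le\frac{2}{G\sqrt N}\left(e^{GT/2}-1\right).
\label{gronwall}
\end{equation}

Suppose that the final measurement returns $w$ with probability at least $P_s$
whenever $w$ is marked. Let $q_w$ be the probability of the same outcome in the
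state $\varphi(T)$. A measurement cannot decrease the fidelity of two states,
so
\begin{equation}
\theta_w\ge\arcsin\sqrt{P_s}-\arcsin\sqrt{q_w}.
\end{equation}
Use $\arcsin x\le\pi x/2$ and $\sum_w\sqrt{q_w}\le\sqrt N$, and compare with
Eq.~(\ref{gronwall}). The result is
\begin{equation}
T\ge\frac2G\ln\left[1+\frac G2\left(\sqrt N\arcsin\sqrt{P_s}
-\frac\pi2\right)\right]
\label{lower}
\end{equation}
whenever the term in parentheses is positive. For $P_s\to1$ and $G\to0$ this
becomes $(\pi/2)(\sqrt N-1)$, which matches the linear search time to leading
order.

For $N\ge2$ one has $(\pi/4)(\sqrt N-1)\ge\sqrt N/5$, and concavity gives
$\ln(1+\Lambda/5)\ge\frac15\ln(1+\Lambda)$. Letting $P_s\to1$ in
Eq.~(\ref{lower}) proves the lower bound in Eq.~(\ref{main}). Deciding with
bounded error whether any site is marked also requires $\Theta(T)$ to exceed a
positive constant. By Eq.~(\ref{gronwall}), that problem too takes a time
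$\Omega(\tau)$.

\subsection{Uniform hopping}

It remains to see how much can be done with
$H=-\gamma N|S\rangle\langle S|$ alone. All unmarked sites then share one
amplitude. Let $\rho=|\psi_w|^2$, let $\phi$ be the phase of the marked site
relative to the others, and define
\begin{equation}
y=\frac{N\rho-1}{N-1}.
\end{equation}
The search runs from $y=0$ to $y=1$. Up to a multiple of the identity, the
oracle and the interaction combine into $-(1-gy)|w\rangle\langle w|$.

\subsubsection{Constant rate}

For constant $\gamma$ the energy
\begin{equation}
{\cal E}=-\gamma N|\langle S|\psi\rangle|^2-\rho
+\frac g2\left[\rho^2+\frac{(1-\rho)^2}{N-1}\right]
\end{equation}
is conserved. Its values at $|S\rangle$ and $|w\rangle$ agree only if
$\gamma=(2-g)/2N$. The condition of Ref.~\cite{KF} is thus exact at finite $N$.
Impose it, exclude the frozen case $g=2$, and put $\kappa=g/4\gamma$, so that
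$g=4\kappa/(N+2\kappa)$.

With $\Gamma=\sqrt{(N-1)\rho(1-\rho)}$, one has
$N|\langle S|\psi\rangle|^2=\rho+(N-1)(1-\rho)+2\Gamma\cos\phi$. Energy
conservation and Eq.~(\ref{gp}) give
\begin{equation}
\Gamma\cos\phi=(1-\rho)(1-\kappa y),\qquad
\dot\rho=2\gamma\Gamma\sin\phi .
\end{equation}
Eliminating $\phi$, as in the solution of the two-mode Josephson
equations~\cite{Raghavan}, yields
\begin{align}
\dot y^2&=4\gamma^2y(1-y)F(y),\label{quartic}\\
F(y)&=N-\frac{(\kappa-2)^2}{4}+\left(\kappa y-\frac{\kappa+2}{2}\right)^2 .
\nonumber
\end{align}
Note that $F(0)=N+2\kappa\ne0$ and $F(1)=N$.

The function $y(t)$ is analytic and not constant, so Eq.~(\ref{quartic})
describes a particle in a one-dimensional potential. It reaches $y=1$ if and
only if $F>0$ on $[0,1]$. Otherwise it either meets a region where $F<0$ or
takes forever to reach a double zero.

Take $N>4$. For $|\kappa|\ge2$ the minimum of $F$ lies in $[0,1]$, so
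positivity is equivalent to $|\kappa-2|<2\sqrt N$. For $|\kappa|<2$ this
inequality and the positivity of $F$ both hold automatically. A complete search
at a constant rate is therefore possible if and only if
\begin{equation}
-\frac{8(\sqrt N-1)}{(\sqrt N-2)^2}<g<\frac{8(\sqrt N+1)}{(\sqrt N+2)^2}.
\label{threshold}
\end{equation}
The upper limit is asymptotically twice the value obtained in Ref.~\cite{KF},
and it answers the question raised in Ref.~\cite{MW25}. At $N=100$ it equals
$11/18$, which lies in the interval $(0.611,0.612)$ found numerically there.

Within the range (\ref{threshold}), the exact search time is
\begin{equation}
t_s=\frac{N}{2-g}\int_0^1\frac{dy}{\sqrt{y(1-y)F(y)}}.
\end{equation}
For $g=\alpha/\sqrt N$ with fixed $|\alpha|<8$, the ratio $F/N$ tends uniformly
to $1-\alpha^2y(1-y)/16$. Substituting $y=\sin^2(\chi/2)$ gives
$t_s/\sqrt N\to{\bf K}(\alpha/8)$, the complete elliptic integral of the first
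kind with modulus $\alpha/8$. At $\alpha=4$ this is about $1.686$. It replaces
the estimate $\pi/\sqrt3\approx1.814$ of Ref.~\cite{KF}, in which the phase was
approximated as constant during the transfer.

\subsubsection{Variable rate}

Now allow any $\gamma(t)$, and let $\theta=\arccos|\langle S|\psi\rangle|$. The
hopping term does not change $\theta$. The estimate used for the last term of
Eq.~(\ref{overlap}) gives $|\dot\theta|\le|1-gy|/\sqrt N$. Since
$|\sqrt\rho-N^{-1/2}|\le\theta$, one has
\begin{equation}
|y|\le2\theta(\theta+2N^{-1/2})\le4\theta^2+2/N .
\end{equation}
For $G\le N$ it follows that $|\dot\theta|\le5/\sqrt N$ as long as
$\theta\le[2(1+G)]^{-1/2}$. A complete search must cross this whole interval,
because $|w\rangle$ lies at an angle of at least $\pi/4$ from $|S\rangle$.
Hence
\begin{equation}
T\ge\frac18\sqrt{\frac{N}{1+G}} .
\end{equation}
For attractive interactions in this range, the schedule of Meyer and
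Wong~\cite{MW13} is thus within a constant factor of the best uniform one. The
logarithmic search time cannot be reached with uniform hopping.

\section{Conclusions}
\label{concl}

The shortest time in which the discrete GP equation can find a marked site of
the complete graph is $\Theta(|g|^{-1}\ln(1+|g|\sqrt N))$. This one expression
covers the linear regime $|g|\lesssim N^{-1/2}$, the logarithmic search at
fixed $g$, and arbitrarily strong interactions. Repulsion serves as well as
attraction. Extra sites do not improve the scaling, and finding the marked site
has the same scaling as deciding whether one exists. With constant uniform
hopping, by contrast, a complete search is confined to the window
(\ref{threshold}).

These results have definite limits. The constants in Eq.~(\ref{main}) are far
apart, and the sharp constant remains open. The algorithm reaches success
probability $1-\epsilon$ in a time independent of $\epsilon$, but it does so
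with arbitrarily fast pulses. It also amplifies a weak signal, and we make no
claim that it tolerates noise. The lower bound does not cover intermediate
measurements.

Finally, everything here concerns the mean-field equation. In the underlying
linear theory, a search with $M$ bosons needs a time
$\Omega(\sqrt N/M)$~\cite{Wang}. The GP description of the fast algorithm can
therefore hold only if the number of atoms grows with $N$, as has been
emphasized for earlier algorithms~\cite{MW13,CY}. It would be interesting to
know the optimal search time when both the atom number and the hopping
amplitudes are bounded.

\appendix*
\section{Averaging over pulses}

We prove the averaging principle by the usual product-formula argument. Divide
each smooth piece of $[0,T]$ into equal steps, and consider a step of length
$\Delta$ that starts at time $t$.

The $N$-tuples $\big(V^\dagger X_w(V\Psi_w(t))\big)_w$, with $V$ unitary, form
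a compact subset of a finite-dimensional space. Their $\mu_t$ average lies in
the convex hull of this set. By Carath\'eodory's theorem it is a finite convex
combination, with weights $\lambda_l$ and unitaries $V_l$ that are common to
all $w$. For each $l$ in turn, apply $V_l$, wait for a time $\lambda_l\Delta$
with the driver off, and apply $V_l^\dagger$. Finish the step by applying
$e^{-ih(t)\Delta}$.

On the unit ball, every field $V^\dagger X_w(V\,\cdot\,)$ is bounded by $1+G$
and has Lipschitz constant at most $\ell=1+3G$. The step therefore sends
$\Psi_w(t)$ to
\begin{equation}
\Psi_w(t)+\Delta\dot\Psi_w(t)+O(\Delta^2)=\Psi_w(t+\Delta)+o(\Delta),
\end{equation}
uniformly in $t$ and $w$. It multiplies the distance between two unit vectors
by at most $e^{\ell\Delta}$. Over the $O(T/\Delta)$ steps the accumulated error
is at most $e^{\ell T}O(T/\Delta)\,o(\Delta)$, which vanishes as $\Delta\to0$.

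For fixed $\Delta$ there are finitely many pulses. Write each as $e^{-iW}$ with
$W$ Hermitian, and replace it by the driver $W/\delta$ acting for a time
$\delta$. During this time the oracle and the interaction displace the state by
at most $(1+G)\delta$. Deduct the pulse durations from the waiting periods, so
that the total time is still $T$. The additional error vanishes as
$\delta\to0$, which completes the proof. The single pulse in Step 1 is
implemented in the same way.

\end{document}
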